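\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\DD}{\mathsf D}
\newcommand{\GG}{\mathsf G}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Two balls determine the mixing time of the Bernoulli--Laplace urn model with arbitrary swaps}
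\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mixing time of the Bernoulli--Laplace model with $d\leq n^{1/30}$ urns of $n$ balls and an arbitrary exchange rule. At each step, a prescribed number of random balls travels from each urn to each other urn. These numbers may vary with time, and no reversibility or spectral condition is imposed. We prove that the distance to stationarity agrees, up to a polynomially small error, with the distance between two explicit Gaussian measures, once both are truncated at $\frac14$. The Gaussians depend only on the motion of two balls, and one ball does not suffice. The truncation is unnecessary for two urns, but a parity obstruction makes it necessary in general. For every constant rule, the mixing window is at most of the order of the relaxation time of one ball. This extends and sharpens a theorem of Eskenazis and Nestoridi on two urns with $o(n)$ swaps.
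\end{abstract}

\maketitle

{\footnotesize
\noindent{\em 2020 Mathematics Subject Classification.} Primary: 60J10; Secondary: 60C05, 60F05.

\noindent{\em Key words and phrases.} Mixing time, Bernoulli--Laplace urn model, limit profile, local limit theorem.}

\section{Introduction}

A deck that is too large to be shuffled in one piece can be mixed in rounds. One splits it into piles, shuffles every pile perfectly, rearranges the cards in a deterministic way and starts again. Nestoridi and White \cite{NW} observed that such schemes are Bernoulli--Laplace urn models, and studied the case in which the rearrangement is a cut. Here we allow any rearrangement, and a different one in every round.

There are $N$ balls, of which $Np(a)$ have colour $a$, and urn $x$ always holds $Nq(x)$ balls. There are at least two colours and two urns. Let $n$ be the smallest of the numbers $Np(a)$ and $Nq(x)$, and put $d=N/n$. Thus there are at most $d$ colours and at most $d$ urns. A \emph{rule} is a stochastic matrix $P$, indexed by the urns, such that $qP=q$ and the numbers $Nq(x)P(x,y)$ are integers. Fix rules $P_1,P_2,\ldots$. At step $s$, every urn $x$ is split independently and uniformly at random into packets of sizes $Nq(x)P_s(x,y)$, and the packet indexed by $y$ goes to urn $y$.

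Let $X_t(a,x)$ be the number of balls of colour $a$ in urn $x$ after $t$ steps, where the table $X_0$ is deterministic. Every rule preserves the law $\pi$ of the table obtained by dealing the balls uniformly at random. We study
\[
\DD(t)=\|\mathrm{Law}(X_t)-\pi\|_{\TV}.
\]
The model is \emph{balanced} if there are $d$ urns and $d$ colours, each of size $n$, and $X_0=nI$. In that case the positions of the labelled balls are uniform given the table. Hence $\DD(t)$ is also the distance to stationarity of the labelled balls, and $nI$ is a worst initial table. For balanced models we write $\tmix(\e)=\min\{t:\DD(t)\leq\e\}$.

The balanced model with two urns that exchange $k$ balls is called the $(n,k)$ model. Diaconis and Shahshahani \cite{DS} proved cutoff for $k=1$. Improving on \cite{NW}, Eskenazis and Nestoridi \cite{EN} proved cutoff for all $k=o(n)$ by showing that
\begin{equation}\label{eq:EN}
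\tmix(\e)\leq\frac{n}{4k}\log n+\frac{3n}{k}\log\log n+O\Big(\frac{n}{\e^4k}\Big),
\end{equation}
and they asked for the mixing time with many urns. Since then, $k$ proportional to $n$ was treated in \cite{ABB}, unequal urns and colours in \cite{Gri}, and the limit profile for $k=1$ was found by Olesker-Taylor and Schmid \cite{OS}. With many urns, sharp results are available for related chains in which at most one ball leaves each urn at a step, for a random destination. For the mean-field chain these are due to Scarabotti \cite{Sca} and Shen \cite{She}. For a fixed number of urns and a fixed law of the destinations, Goenka, Hermon and Schmid \cite{GHS} proved cutoff. Goenka and Prodromidis \cite{GP} then obtained the optimal window and, under spectral conditions, the profile. For many urns and many balls per step, the published bounds that we know of are those of \cite{NW} for the cyclic rule, which leave a logarithmic gap.

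Our main result is a formula for $\DD(t)$ that applies to all rules. Let $\HH\subset L^2(p\otimes q)$ be the space of real functions $f(a,x)$ that have mean zero in each variable separately, with norm $|\cdot|$. The normalized table
\[
S_t(a,x)=\sqrt N\Big(\frac{X_t(a,x)}{Np(a)q(x)}-1\Big)
\]
belongs to $\HH$. Choose a ball uniformly at random, let $\alpha$ be its colour and let $\xi_s$ be its urn at time $s$. Then $\alpha,\xi_0,\xi_1,\ldots$ is a Markov chain, and $P_s$ is the transition matrix from $\xi_{s-1}$ to $\xi_s$. Let $\nu_s$ be the conditional law of $\alpha$ given $\xi_s$. Given $t$ and a function $\phi$ on the urns, put
\[
\phi_s=P_{s+1}\cdots P_t\phi,\qquad \nabla_s\phi=\phi_{s+1}(\xi_{s+1})-\phi_s(\xi_s).
\]
We write $f_s(a,\cdot)$ and $\nabla_sf(a)$ when $\phi=f(a,\cdot)$. Define $m_t\in\HH$ and a symmetric operator $\Gamma_t$ on $\HH$ by
\begin{equation}\label{eq:def}
m_t(a,x)=\sqrt N\Big(\frac{\PP(\alpha=a,\xi_t=x)}{p(a)q(x)}-1\Big),\qquad
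\langle\Gamma_tf,f\rangle=\sum_{s=0}^{t-1}\E\Var_{a\sim\nu_s}\big(\nabla_sf(a)\big),
\end{equation}
and let
\[
\GG(t)=\|\cN(m_t,\Gamma_t)-\cN(0,I)\|_{\TV}.
\]
Here $m_t$ is the mean of $S_t$, and we shall see that $\Gamma_t$ is its covariance up to a negligible error. So $m_t$ records the motion of one ball and $\Gamma_t$ the joint motion of two. For instance, the $(n,k)$ model with $\lambda=1-\frac{2k}{n}$ has $|m_t|=\sqrt{2n}\,|\lambda|^t$ and $\Gamma_t=1-\lambda^{2t}-t\lambda^{2t-2}(1-\lambda^2)$.

For a constant rule $P$, let $J$ be the matrix with all rows equal to $q$, and put $Q=P-J$. The relaxation time of one ball is $\trel=\min\{t\geq1:\|Q^t\|\leq\frac12\}$, where $\|\cdot\|$ is the operator norm on $L^2(q)$. We write $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm.

\begin{theorem}\label{main}
Suppose that $d\leq n^{1/30}$. For every initial table, every sequence of rules and every $t$, we have $\DD(t)\geq\GG(t)-O(n^{-1/200})$. Moreover,
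\begin{equation}\label{eq:main}
\DD(t)=\GG(t)+O(n^{-1/200})
\end{equation}
under any one of the following conditions:
\begin{enumerate}
\item[(a)] $\GG(t)\leq\frac14$;
\item[(b)] $\|\Gamma_t-I\|_{\HS}\leq0.999$;
\item[(c)] there are two urns, or there are two colours;
\item[(d)] the rule is constant and $t\geq\trel\log_2(8d)$.
\end{enumerate}
In particular, we always have $\min\{\DD(t),\frac14\}=\min\{\GG(t),\frac14\}+O(n^{-1/200})$.
\end{theorem}

Thus, for every $\e\leq\frac14$ and all rules, $\tmix(\e)$ lies between the first times at which $\GG$ falls to $\e+o(1)$ and to $\e-o(1)$. For constant rules this has the following consequences, in which $\Phi$ is the standard normal distribution function.

\begin{theorem}\label{thm:window}
Consider a balanced model with $d\leq n^{1/30}$ and a constant, irreducible, aperiodic rule $P$, which may depend on $n$.
\begin{enumerate}
\item[(i)] For $\e\in(0,\frac14]$ and $n\geq n_0(\e)$, we have $\tmix(\e)-\tmix(1-\e)\lesssim\trel\log(1/\e)$.
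\item[(ii)] Let $\rho$ be the spectral radius of $Q$ and $t_*=\frac{\log n}{2\log(1/\rho)}$. If $d=o(\min\{\log n,t_*\})$, then there is cutoff at $t_*$ and, uniformly in $t$,
\[
\DD(t)=2\Phi\Big(\tfrac12\sqrt N\,\|P^t-J\|_{\HS}\Big)-1+o(1).
\]
\end{enumerate}
\end{theorem}

If $o(n)$ balls leave each urn at a step, then $\rho\to1$, so (ii) covers every such rule on $o(\log n)$ urns. For the $(n,k)$ model with $k=o(n)$ and fixed $\e\in(0,1)$, it replaces \eqref{eq:EN} by
\[
\tmix(\e)=\frac{\log n}{2\log(1-2k/n)^{-1}}-\frac{n}{2k}\Big(\log\big(\sqrt2\,\Phi^{-1}(\tfrac{1+\e}{2})\big)+o(1)\Big),
\]
in which the first term is at most $\frac{n}{4k}\log n$.

In Theorem \ref{thm:window}(ii), as in \cite{EN,OS,GHS,GP}, the chain mixes when its mean enters the range of the equilibrium fluctuations. One might hope that this is always so, that there is cutoff whenever the mixing time diverges, and that \eqref{eq:main} needs no condition. All three statements are false.

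\begin{theorem}\label{thm:examples}
The following examples exist, all with a constant rule and $d\leq n^{1/30}$.
\begin{enumerate}
\item[(i)] For every $\lambda\in(1,2]$, balanced models with $d=2^r\to\infty$ in which $P^r=J$, so that each ball is exactly stationary after $r$ steps, but cutoff occurs at $\lambda r$.
\item[(ii)] Balanced models in which the mixing time tends to infinity and there is no cutoff.
\item[(iii)] Models with twelve urns and four colours in which $\liminf_{n\to\infty}(\DD(1)-\GG(1))>0$.
\end{enumerate}
\end{theorem}

The proofs in \cite{DS,Sca,She} use representation theory. Those in \cite{EN,OS,GP} first wait until the chain is close to equilibrium, and then use a coupling or a diffusion approximation there. For a general rule the chain may be far from equilibrium until its last step, so the regularity of its law has to be obtained in another way.

\subsection*{Outline of the proof}
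As in \cite{OS,GP}, we combine a central limit theorem with a local regularity estimate. The four steps below are carried out in the four subsections of Section \ref{sec:proof}.

\smallskip
\noindent{\it Step 1.} The vector $S_t$ is the final value of a martingale whose increments are permutation statistics. Lindeberg's method shows that it is close to $\cN(m_t,\Gamma_t)$ after a small Gaussian is added to both. The error does not depend on $t$.

\smallskip
\noindent{\it Step 2.} Two balls in the same urn have exchangeable futures. This bounds the characteristic function of $X_t$ at a frequency $w$ in terms of an energy $\cE(w)$.

\smallskip
\noindent{\it Step 3.} The energy can vanish at a nontrivial frequency even if $\Gamma_t$ is invertible, which is the source of Theorem \ref{thm:examples}(iii). The main new point is that $\cE(w)$ is at least $1-\|\Gamma_t-I\|_{\HS}$ times its equilibrium value. This follows from an inequality for matrices with entries of modulus one.

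\smallskip
\noindent{\it Step 4.} We deduce that small translations barely change the law of $X_t$, so that the smoothing of Step 1 can be undone.

\smallskip
The exponents $\frac1{30}$ and $\frac1{200}$ have not been optimized. However, our method does not reach the whole range in which the entries of the table are approximately Gaussian, and we leave two problems open.

\begin{question}
Does Theorem \ref{main} hold, with error $o(1)$, for balanced models with $d=o(n)$?
\end{question}

\begin{question}
What is the largest constant that can replace $\frac14$ in Theorem \ref{main}?
\end{question}

\subsection*{Asymptotic notation}
The letters $c,C$ and the constants implicit in $\lesssim$, $\gtrsim$ and $O(\cdot)$ are positive and universal. Limits are taken as $n\to\infty$, and we assume throughout that $n$ is larger than a universal constant.

\section{Preliminaries}\label{sec:prelim}

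We fix $t$ and abbreviate $S_t,m_t,\Gamma_t$ to $S,m,\Gamma$. The value of $\nu_s$ on $\{\xi_s=x\}$ is denoted by $\nu_s^x$. By the Markov property, each $\nu_{s+1}^y$ is a convex combination of the measures $\nu_s^x$.

In the estimates for general rules we allow the set of urns to change with time. We only require that every urn holds at least $n$ balls, and $q$ then refers to the urns at time $t$. In this way $\pi$ becomes a special case, which we call the \emph{dealing model}: all balls start in one urn, and $t=1$. There $\nu_0=p$, so $m=0$ and $\Gamma=I$. We write $S_\pi$ for its normalized table.

\subsection{A comparison with independent balls}
We need the following standard form of negative dependence.

\begin{lemma}\label{lem:chernoff}
Let $s\leq t$. Let $Y$ be either $X_s(a,x)$, or the number of balls of colour $a$ that are in urn $x$ at time $s$ and in urn $y$ at time $t$. Then
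\[
\Var Y\leq\E Y\qquad\text{and}\qquad\PP\big(Y\notin[\tfrac12\E Y,2\E Y]\big)\leq2e^{-\E Y/8}.
\]
\end{lemma}

\begin{proof}
View a step as a uniform matching of the balls in each urn with slots that are marked by destinations. Any $j$ given balls of an urn $x'$ receive a uniform $j$-subset of its slots. By Maclaurin's inequality, for $\phi\geq0$ the expected product of the values of $\phi$ at their destinations is at most $(P\phi(x'))^j$, where $P$ is the current rule. By iteration, the expected product of $\phi$ over the later positions of a given set of balls is at most its value for independent balls.

With $\phi=1+(z-1)\mathbf 1_x$ this gives $\E z^Y\leq e^{(z-1)\E Y}$ for all $z>0$ in the first case. In the second case, put $v=\PP(\xi_t=y\mid\xi_s=x)$ and condition on time $s$ to get
\[
\E z^Y\leq\E(1+(z-1)v)^{X_s(a,x)}\leq e^{(z-1)\E Y}.
\]
Comparing second derivatives at $z=1$ bounds the variance. Markov's inequality with $z=\frac12$ and $z=2$ bounds the tails.
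\end{proof}

\subsection{Covariance bounds}
Let $e_s(a,x)\in\HH$ represent the functional $f\mapsto f_s(a,x)$, and let
\[
\delta_s(a)=e_{s+1}(a,\xi_{s+1})-e_s(a,\xi_s),
\]
which represents $f\mapsto\nabla_sf(a)$. Since $p,q\geq1/d$, we have $\|f\|_\infty\leq d|f|$ and $\|f(a,\cdot)\|_{L^2(q)}^2\leq d|f|^2$. Put $B_s=\sum_i(\nabla_s\psi^i)^2$, where $(\psi^i)$ is an orthonormal basis of $L^2(q)$. Martingale increments are orthogonal, so
\begin{equation}\label{eq:B}
|e_s(a,x)|\leq d,\qquad|\delta_s(a)|^2\leq dB_s,\qquad\sum_{s<t}\E B_s\leq d.
\end{equation}
For a probability measure $\nu$ on the colours, the covariance operator of $\delta_s(a)$ under $a\sim\nu$ is
\[
C_s(\nu)=\frac12\sum_{a,a'}\nu(a)\nu(a')\big(\delta_s(a)-\delta_s(a')\big)^{\otimes2}.
\]
Writing $\|\cdot\|_{\tr}$ for the trace norm, we obtain
\begin{equation}\label{eq:C}
\Gamma=\sum_{s<t}\E C_s(\nu_s),\qquad\tr C_s(\nu)\leq dB_s,\qquad\|C_s(\nu)-C_s(\nu')\|_{\tr}\leq4dB_s\|\nu-\nu'\|_{\ell_1}.
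\end{equation}
In particular $\|\Gamma-I\|_{\HS}\leq2d^2$. Expanding the variance in \eqref{eq:def}, and using that $f_s(\alpha,\xi_s)$ is a martingale, we also get
\begin{equation}\label{eq:expand}
\langle\Gamma f,f\rangle=\E f(\alpha,\xi_t)^2-\E f_0(\alpha,\xi_0)^2-\sum_{s<t}\E\Big(\sum_a\nu_s(a)\nabla_sf(a)\Big)^2\leq\Big(1+\frac{d|m|}{\sqrt N}\Big)|f|^2.
\end{equation}

\begin{lemma}\label{lem:recursion}
In a balanced model with a constant rule, $|m_t|=\sqrt N\|P^t-J\|_{\HS}$. For $u\geq1$,
\begin{equation}\label{eq:recursion}
|m_{t+u}|\leq\|Q^u\|\,|m_t|,\qquad\|\Gamma_{t+u}-I\|_{\HS}\leq\|Q^u\|^2\|\Gamma_t-I\|_{\HS}+\frac{4d^3|m_t|}{\sqrt N}.
\end{equation}
Consequently, for $t\geq2$,
\begin{equation}\label{eq:half}
\|\Gamma_t-I\|_{\HS}\leq6d^4\|Q^{\lfloor t/2\rfloor}\|.
\end{equation}
\end{lemma}

\begin{proof}
The claims about the mean follow from its definition. For the covariance, work with the horizon $t+u$. The map $f\mapsto f_t$ sends $\HH$ to itself and has norm $\|Q^u\|$. The terms $s<t$ of $\langle\Gamma_{t+u}f,f\rangle$ add up to $\langle\Gamma_tf_t,f_t\rangle$. If $\nu_s$ is replaced by $p$, the terms $s\geq t$ add up to $|f|^2-|f_t|^2$. For such $s$,
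\[
\|\nu_s-p\|_{\ell_1}\leq\max_x\|\nu_t^x-p\|_{\ell_1}\leq\frac{\|m_t\|_\infty}{\sqrt N}\leq\frac{d|m_t|}{\sqrt N}.
\]
By \eqref{eq:B} and \eqref{eq:C}, the replacement costs at most $4d^3|m_t|/\sqrt N$ in trace norm. This proves \eqref{eq:recursion}. Applying it to the pair $(\lceil t/2\rceil,\lfloor t/2\rfloor)$, and using $\|Q\|\leq1$, gives \eqref{eq:half}.
\end{proof}

\subsection{Distances between Gaussians}
In this subsection $m$ is any vector and $\Gamma$ is any positive semidefinite operator, with eigenvalues $\gamma_i$. Put $g(m,\Gamma)=\|\cN(m,\Gamma)-\cN(0,I)\|_{\TV}$ and $b_i=(1-\gamma_i)^2/\gamma_i\in[0,\infty]$.

\begin{lemma}\label{lem:gauss}
The following hold.
\begin{enumerate}
\item[(i)] $1-g(m,\Gamma)\leq\exp\big(-\frac{|m|^2}{4(1+\gamma_{\max})}\big)\prod_i(1+b_i/4)^{-1/4}\leq(4\gamma_{\min})^{1/4}$.
\item[(ii)] $|g(m,\Gamma)-(2\Phi(|m|/2)-1)|\lesssim\|\Gamma-I\|_{\HS}$.
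\item[(iii)] If $g(m,\Gamma)\leq\frac14$, then $|m|\leq1$ and $\sum_{\gamma_i<1}(1-\gamma_i)^2<0.99$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is invertible. Let $\varphi_1,\varphi_0$ be the two densities, and let $m^{(i)}$ be the coordinates of $m$ in an eigenbasis. For $z=\frac12+\mathrm iU$ and $V=z(1-z)=U^2+\frac14$, Gaussian integration gives
\begin{equation}\label{eq:mellin}
\Big|\int\varphi_1^z\varphi_0^{1-z}\Big|=\prod_i(1+b_iV)^{-1/4}\exp\Big(-\frac{V(m^{(i)})^2}{2}\,\mathrm{Re}\,\frac1{z+(1-z)\gamma_i}\Big).
\end{equation}
Let $H$ be the value at $U=0$. The usual inequalities $1-H\leq g\leq\sqrt{1-H^2}$ give (i) and $g(0,\Gamma)\lesssim\|\Gamma-I\|_{\HS}$. Since $g(m,I)=2\Phi(|m|/2)-1$, the triangle inequality gives (ii).

For (iii), the half-space $\{v:\langle v,m\rangle\geq|m|^2\}$ shows that $g\geq\Phi(|m|)-\frac12$, whence $|m|\leq1$. Next let $U=\frac12\tan\vartheta$, with $\vartheta$ uniform on $(-\frac\pi2,\frac\pi2)$. Then $\E e^{\mathrm iUy}=e^{-|y|/2}$, so $\min\{\varphi_1,\varphi_0\}=\E\varphi_1^z\varphi_0^{1-z}$. Put $c_i=1-\gamma_i$. By \eqref{eq:mellin},
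\begin{equation}\label{eq:Y}
1-g\leq\E\prod_{\gamma_i<1}Y_i^{c_i^2},\qquad\text{where }Y_i=(1+b_iV)^{-1/(4c_i^2)}.
\end{equation}
We claim that $\E Y_i\leq e^{-7/24}=0.7470\ldots$. Since $V=1/(4\cos^2\vartheta)$, for $b>0$ and $r=\sqrt{b/(4+b)}$ we have
\[
\E(1+bV)^{-1}=1-r,\qquad\E(1+bV)^{-2}=1-\tfrac12r(3-r^2).
\]
Recall that $b_i=c_i^2/(1-c_i)$. If $c_i^2\leq\frac18$, Bernoulli's inequality gives $Y_i\leq(1+V/8)^{-2}$, whose mean is $1-49\cdot33^{-3/2}<0.742$. If $\frac18\leq c_i^2\leq\frac14$, it gives $Y_i\leq(1+3V/8)^{-1}$, whose mean is $1-\sqrt{3/35}<0.71$. If $c_i\geq\frac12$, Jensen's inequality and the series of the logarithm give
\[
-\log\E Y_i\geq\frac1{4c_i^2}\log\frac{1-c_i/2}{1-c_i}\geq\frac14\Big(\frac1{2c_i}+\frac38+\frac{7c_i}{24}\Big)\geq\frac7{24}.
\]
This proves the claim. If $\sum_{\gamma_i<1}c_i^2\geq0.99$, decrease the exponents in \eqref{eq:Y} until their sum is $0.99$, which is allowed because $Y_i\leq1$. H\"older's inequality then gives $1-g\leq e^{-0.99\cdot7/24}<\frac34$.
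\end{proof}

\subsection{Permutation statistics}
Let $v(i,j)$, $1\leq i,j\leq\ell$, be vectors of norm at most $K$ in a Euclidean space, where $\ell\geq2$. Let $\tau$ be a uniform permutation, and let $W$ be $\sum_iv(i,\tau(i))$ minus its mean. Hoeffding's formula \cite{Hoe} states that
\begin{equation}\label{eq:hoeffding}
\Cov W=\frac1{\ell-1}\sum_{i,j}v^\circ(i,j)^{\otimes2},
\end{equation}
where $v^\circ$ is the array centred in both indices. For a smooth function $h$, let $L_j(h)$ be the supremum of the norm of its $j$th derivative as a multilinear form. The next lemma is a version of the combinatorial central limit theorem. Its proof combines Stein's exchangeable pairs, as in \cite{CM}, with a coupling of the kind used by Bolthausen \cite{Bol}.

\begin{lemma}\label{lem:stein}
For every centred Gaussian vector $Z$ and every smooth $h$ with bounded derivatives,
\[
|\E h(W)-\E h(Z)|\lesssim L_3(h)K\,\E|W|^2+L_2(h)\|\Cov W-\Cov Z\|_{\tr}.
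\]
\end{lemma}

\begin{proof}
Exchange the values of $\tau$ at two uniformly chosen distinct indices $i,i'$, and let $W+\Delta$ be the new value of the statistic. The pair $(W,W+\Delta)$ is exchangeable, $|\Delta|\leq4K$, and $\E(\Delta\mid\tau)=-\frac2{\ell-1}W$. Hence, for every vector field $F$,
\[
\E\langle W,F(W)\rangle=\frac{\ell-1}4\,\E\langle\Delta,F(W+\Delta)-F(W)\rangle.
\]
Linear fields show that $\Cov W=\frac{\ell-1}4\E\Delta^{\otimes2}$.

Suppose that $DF$ is $L$-Lipschitz in operator norm. Replacing $F(W+\Delta)-F(W)$ by $DF(W)\Delta$ costs $O(LK\E|W|^2)$. The data $(i,i',\tau(i),\tau(i'))$ determine $\Delta$. Given these data, $\tau$ can be sampled by applying at most two transpositions to a uniform permutation. So the conditional mean of $DF(W)$ is within $8LK$ of its mean, and therefore
\begin{equation}\label{eq:stein}
\big|\E\langle W,F(W)\rangle-\tr\big(\Cov W\cdot\E DF(W)\big)\big|\lesssim LK\,\E|W|^2.
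\end{equation}
Take $Z$ independent of $W$ and put $W_u=\sqrt uW+\sqrt{1-u}Z$. By Gaussian integration by parts,
\[
2\frac{\mathrm d}{\mathrm du}\E h(W_u)=u^{-1/2}\E\langle W,Dh(W_u)\rangle-\tr\big(\Cov Z\cdot\E D^2h(W_u)\big).
\]
Apply \eqref{eq:stein}, given $Z$, to $F(v)=u^{-1/2}Dh(\sqrt uv+\sqrt{1-u}Z)$, and integrate over $u\in(0,1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

From now on $Z$ is a standard Gaussian vector in $\HH$, independent of everything else. We write $d_{\TV}$ for the total variation distance between the laws of two random vectors.

\subsection{Gaussian approximation after smoothing}

\begin{proposition}\label{prop:clt}
For $\sigma\in(0,1]$,
\[
\big\|\mathrm{Law}(S+\sigma Z)-\cN(m,\Gamma+\sigma^2I)\big\|_{\TV}\lesssim\frac{d^3}{\sigma^3\sqrt N}.
\]
\end{proposition}

\begin{proof}
The process $N^{-1/2}\sum_{a,x}X_s(a,x)e_s(a,x)$ equals $m$ at time $0$ and $S$ at time $t$. Hence $S=m+\sum_{s<t}\sum_xW_{s,x}$, where $W_{s,x}$ is the sum of
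\[
N^{-1/2}\big(e_{s+1}(a,y)-e_s(a,x)\big)
\]
over the balls in urn $x$ at time $s$. Here $a$ is the colour of the ball and $y$ is its next urn. Given the history up to time $s$, the vectors $W_{s,x}$ are independent centred permutation statistics, with $K=2d/\sqrt N$.

Put $\Gamma_{s,x}(\nu)=\E[C_s(\nu)\mathbf 1_{\xi_s=x}]$ for deterministic $\nu$, and $B_{s,x}=\E[B_s\mathbf 1_{\xi_s=x}]$. Let $\ell\geq n$ be the size of urn $x$, and let $\hat\nu=X_s(\cdot,x)/\ell$. By \eqref{eq:hoeffding}, the conditional covariance of $W_{s,x}$ is $\frac{\ell}{\ell-1}\Gamma_{s,x}(\hat\nu)$, and by \eqref{eq:C} its trace is at most $2dB_{s,x}$. Lemma \ref{lem:chernoff} gives
\[
\E\|\hat\nu-\nu_s^x\|_{\ell_1}\leq\sum_a\sqrt{\nu_s^x(a)/n}\leq\sqrt{d/n}=d/\sqrt N.
\]
Using \eqref{eq:C} again, we get
\begin{equation}\label{eq:coverror}
\E\Big\|\frac{\ell}{\ell-1}\Gamma_{s,x}(\hat\nu)-\Gamma_{s,x}(\nu_s^x)\Big\|_{\tr}\lesssim\frac{d^2B_{s,x}}{\sqrt N}.
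\end{equation}

For a Borel set $A$, the function $h(v)=\PP(v+\sigma Z\in A)$ satisfies $L_2(h)+L_3(h)\lesssim\sigma^{-3}$. Order the pairs $(s,x)$ lexicographically. Starting from the last pair, replace each $W_{s,x}$ by an independent centred Gaussian with covariance $\Gamma_{s,x}(\nu_s^x)$. Apply Lemma \ref{lem:stein} conditionally on the earlier splittings and the later Gaussians. Together with \eqref{eq:coverror}, it shows that one replacement changes the expectation of $h$ by $O(\sigma^{-3}d^2B_{s,x}/\sqrt N)$. The Gaussian covariances add up to $\Gamma$, and $\sum_{s,x}B_{s,x}\leq d$ by \eqref{eq:B}.
\end{proof}

Summing \eqref{eq:coverror} also gives $\|\Cov S-\Gamma\|_{\tr}\lesssim d^3/\sqrt N$, which justifies the description of $\Gamma$ in the introduction.

\subsection{Bounding the characteristic function}
A \emph{frequency} is a matrix $w(a,x)$ of complex numbers of modulus one. For an integer table $X$, write $w^X=\prod_{a,x}w(a,x)^{X(a,x)}$. Put $\phi^{aa'}(x)=w(a,x)\overline{w(a',x)}$ and define
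\[
\cE(w)=\sum_{s<t}\E\sum_{a,a'}\nu_s(a)\nu_s(a')\big|\nabla_s\phi^{aa'}\big|^2.
\]
For a single uniform permutation, bounds for the characteristic function in terms of $2\times2$ submatrices appear in the work of Roos \cite{Roo}. Here we must also find a time and an urn at which such a bound is effective.

\begin{proposition}\label{prop:fourier}
For every frequency $w$,
\[
|\E w^{X_t}|\leq9\exp\Big(-\frac{cn\,\cE(w)}{d^2\log N}\Big).
\]
\end{proposition}

\begin{proof}
We may assume that $\cE(w)\geq1/N$. Let $V_s^{aa'}(x)=1-|\phi_s^{aa'}(x)|^2$ be the variance of $\phi^{aa'}(\xi_t)$ given $\xi_s=x$, and put
\begin{equation}\label{eq:eta}
\eta=\max_{s<t,\,x,\,a,\,a'}\min\{\nu_s^x(a),\nu_s^x(a')\}\,V_s^{aa'}(x).
\end{equation}

We first show that $\eta$ is not much smaller than $\cE(w)$. The function $\Psi(v)=\int_0^v\min\{1,\eta/u\}\,\mathrm du$ is concave, and $\Psi(1)=\eta\log(e/\eta)$. Fix $a,a'$ and write $V_s=V_s^{aa'}(\xi_s)$. Then $\E(|\nabla_s\phi^{aa'}|^2\mid\xi_s)=V_s-\E(V_{s+1}\mid\xi_s)$ and $\min\{\nu_s(a),\nu_s(a')\}\leq\Psi'(V_s)$. By concavity,
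\[
\min\{\nu_s(a),\nu_s(a')\}\,\E\big(|\nabla_s\phi^{aa'}|^2\mid\xi_s\big)\leq\Psi(V_s)-\E\big(\Psi(V_{s+1})\mid\xi_s\big).
\]
Multiply by $\nu_s(a)$ and take expectations. By the Markov property, the right side becomes $\E[\mathbf 1_{\alpha=a}(\Psi(V_s)-\Psi(V_{s+1}))]$, whose sum over $s$ is at most $p(a)\Psi(1)$. Now sum over $a,a'$, using symmetry and the inequality $uv\leq(u+v)\min\{u,v\}$. We obtain $\cE(w)\leq2d\eta\log(e/\eta)$. Since $\cE(w)\geq1/N$, it follows that
\begin{equation}\label{eq:etabound}
\eta\gtrsim\frac{\cE(w)}{d\log N}.
\end{equation}

Let $s,x,a,a'$ attain the maximum in \eqref{eq:eta}, so that $a\neq a'$. Put $\phi=\phi^{aa'}$ and $v(y)=\PP(\xi_t=y\mid\xi_s=x)$, and let $y'$ maximize $v$. Since $V_s^{aa'}(x)\leq\sum_yv(y)|\phi(y)-\phi(y')|^2$, some $y\neq y'$ satisfies $v(y)|\zeta-1|^2\geq V_s^{aa'}(x)/d$, where $\zeta=\phi(y)/\phi(y')$.

Let $\mathcal B$ be the set of balls that have colour $a$ or $a'$, are in $x$ at time $s$, and end in $y$ or $y'$. Count them in a $2\times2$ table $Y$ according to colour and final urn. If $\ell$ is the size of urn $x$, then $\E Y(a,y)=\ell\nu_s^x(a)v(y)$, and similarly for the other entries. The smallest of the four means, which we call $\mu$, satisfies $\mu|\zeta-1|^2\geq n\eta/d$.

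Condition on the history up to time $s$, on $\mathcal B$, on the final urns of all other balls, and on the row sums $r_1,r_2$ and column sums $k_1,k_2$ of $Y$. Permuting the futures of the balls in $x$ preserves the law of the process. Hence the balls of $\mathcal B$ that end in $y$ form a uniform subset of the prescribed size. So $Y(a,y)$ is conditionally hypergeometric, with variance
\[
\Sigma=\frac{r_1r_2k_1k_2}{|\mathcal B|^2(|\mathcal B|-1)}
\]
(or $\Sigma=0$ if $|\mathcal B|\leq1$), and $w^{X_t}$ is a constant of modulus one times $\zeta^{Y(a,y)}$. A hypergeometric variable has the law of a sum of independent Bernoulli variables \cite{VM}. Since $|1-u+u\zeta|^2=1-u(1-u)|\zeta-1|^2$, the conditional expectation of $w^{X_t}$ has modulus at most $\exp(-\frac12\Sigma|\zeta-1|^2)$.

By Lemma \ref{lem:chernoff}, with probability at least $1-8e^{-\mu/8}$ all entries of $Y$ are within a factor of two of their means. In that case
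\[
\Sigma\gtrsim\ell\,\frac{\nu_s^x(a)\nu_s^x(a')}{\nu_s^x(a)+\nu_s^x(a')}\cdot\frac{v(y)v(y')}{v(y)+v(y')}\geq\frac\mu4.
\]
Therefore $|\E w^{X_t}|\leq9e^{-c\mu|\zeta-1|^2}\leq9e^{-cn\eta/d}$, and \eqref{eq:etabound} finishes the proof.
\end{proof}

\subsection{Excluding arithmetic obstructions}
Let $a,a'\sim p$ and $x,x'\sim q$ be independent, and put
\[
T(a,x,a',x')=\phi^{aa'}(x)\overline{\phi^{aa'}(x')}=w(a,x)\,\overline{w(a',x)}\;\overline{w(a,x')}\,w(a',x').
\]
In the dealing model the energy $\cE(w)$ takes the value
\[
\cF(w)=1-\E T=\tfrac12\E|T-1|^2.
\]
Let $T^\circ$ be obtained from $T$ by centring it in each of its four variables.

\begin{lemma}\label{lem:four}
For every frequency $w$, we have $\|T^\circ\|_{L^2}\leq\cF(w)$.
\end{lemma}

\begin{proof}
Let $R_a$ be the orthogonal projection of the complex space $L^2(q)$ onto the unit vector $w_a=w(a,\cdot)$. Put $R=\E R_a$ and $\tau_j=\tr R^j$. The nonzero eigenvalues of $R$ are the squares of the nonzero singular values of the kernel $w$. So $\tau_j$ does not change if colours and urns exchange roles.

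Write $\E_U$ for averaging over a set $U$ of the four variables. These operators are commuting orthogonal projections, so
\[
\|T^\circ\|_{L^2}^2=\sum_U(-1)^{|U|}\|\E_UT\|_{L^2}^2.
\]
We have
\[
|\E_{x'}T|^2=\E_{x,x'}T=\tr R_aR_{a'},\qquad|\E_{a',x'}T|=|(Rw_a)(x)|,\qquad\E_{a',x,x'}T=\tr RR_a,\qquad\E T=\tau_2.
\]
Thus each of the four singletons contributes $-\tau_2$, and each of the four pairs consisting of a colour and an urn contributes $\tau_3$. Hence
\begin{equation}\label{eq:inclusion}
\|T^\circ\|_{L^2}^2=1-4\tau_2+4\tau_3+A+A'+\tau_2^2,\qquad A=\E(\tr R_aR_{a'})^2-2\E(\tr RR_a)^2,
\end{equation}
where $A'$ is the analogue of $A$ with colours and urns exchanged.

The commutator $[R_a,R_{a'}]$ has mean zero. Its conditional means given $a$ and given $a'$ are $[R_a,R]$ and $-[R_{a'},R]$, and these are orthogonal. By Bessel's inequality,
\[
\E\|[R_a,R_{a'}]\|_{\HS}^2\geq2\E\|[R_a,R]\|_{\HS}^2.
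\]
Since the $R_a$ are projections of rank one, this reads
\[
2\tau_2-2\E(\tr R_aR_{a'})^2\geq4\tau_3-4\E(\tr RR_a)^2,
\]
that is, $A\leq\tau_2-2\tau_3$. The same bound holds for $A'$, so \eqref{eq:inclusion} gives $\|T^\circ\|_{L^2}^2\leq(1-\tau_2)^2$.
\end{proof}

\begin{proposition}\label{prop:energy}
The inequality $\cE(w)\geq\kappa\cF(w)$ holds for all frequencies $w$
\begin{enumerate}
\item[(i)] with $\kappa=1-\|\Gamma-I\|_{\HS}$, always;
\item[(ii)] with $\kappa=\gamma_{\min}$, the least eigenvalue of $\Gamma$, under condition (c) of Theorem \ref{main};
\item[(iii)] with $\kappa=\frac3{16}$, under condition (d) of Theorem \ref{main}.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the complex bilinear form
\[
\Gamma(f,f')=\sum_{s<t}\E\sum_{a,a'}\big(\nu_s(a)\mathbf 1_{a=a'}-\nu_s(a)\nu_s(a')\big)\nabla_sf(a)\nabla_sf'(a')
\]
on all functions of a colour and an urn. On $\HH$ it is the form of the operator $\Gamma$, and it vanishes if $f$ or $f'$ depends on one variable only. So, for an orthonormal basis $(h_i)$ of $\HH$, the linear functional $f\otimes f'\mapsto\Gamma(f,f')$ is given by $K\mapsto\sum_{i,j}\langle\Gamma h_i,h_j\rangle\,\E[K\cdot(h_i\otimes h_j)]$.

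Apply this functional to $T=\sum_{a,a'}(\mathbf 1_a\phi^{aa'})\otimes(\mathbf 1_{a'}\overline{\phi^{aa'}})$. As $\phi^{aa}=1$, the result is $-\cE(w)$. The same computation in the dealing model, where the operator is $I$, gives $-\cF(w)$. Subtracting and using the Cauchy--Schwarz inequality,
\[
|\cE(w)-\cF(w)|=\Big|\sum_{i,j}\langle(\Gamma-I)h_i,h_j\rangle\,\E[T\cdot(h_i\otimes h_j)]\Big|\leq\|\Gamma-I\|_{\HS}\|T^\circ\|_{L^2}.
\]
Now (i) follows from Lemma \ref{lem:four}.

For (ii) with two colours, put $f(1,\cdot)=\phi^{12}$ and $f(2,\cdot)=0$. With two urns, put $f(a,1)=w(a,1)\overline{w(a,2)}$ and $f(a,2)=0$. In both cases $|\nabla_s\phi^{aa'}|=|\nabla_sf(a)-\nabla_sf(a')|$, so $\cE(w)=2\Gamma(f,\bar f)$. This identity holds with the same $f$ in the dealing model, and $\Gamma\geq\gamma_{\min}I$.

For (iii), let $u=\trel\lceil\log_2(2d)\rceil$, so that $t-u\geq\trel$. Let $\psi$ be the density with respect to $q$ of the law of $\xi_0$ given $\alpha=a$. Every probability density has norm at most $\sqrt d$ in $L^2(q)$, and so
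\[
\Big|\frac{\nu_u^x(a)}{p(a)}-1\Big|=\Big|\Big\langle\psi,Q^u\frac{\mathbf 1_x}{q(x)}\Big\rangle_{L^2(q)}\Big|\leq d\|Q^u\|\leq\frac12.
\]
Hence $\nu_s\geq p/2$ for all $s\geq u$. Keeping only these terms of the energy,
\[
\cE(w)\geq\frac14\sum_{a,a'}p(a)p(a')\big(\Var_q\phi^{aa'}-\Var_qP^{t-u}\phi^{aa'}\big)\geq\frac3{16}\cF(w).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\mathbb L\subset\HH$ be the lattice of vectors $v(a,x)=u(a,x)/(\sqrt Np(a)q(x))$, where $u$ is an integer table with zero row and column sums. Both $S$ and $S_\pi$ take values in one coset $v_0+\mathbb L$. The next lemma is in the spirit of Bernstein's inequality for functions with bounded spectrum.

\begin{lemma}\label{lem:shift}
Suppose that $\cE\geq\kappa\cF$ for some $\kappa\in(0,1]$. Then, for every $v\in\mathbb L$,
\[
d_{\TV}(S+v,S)\lesssim\kappa^{-1/2}d^{5/2}(\log N)|v|.
\]
\end{lemma}

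\begin{proof}
Let $v\neq0$ correspond to the table $u$, and put $\theta=C\kappa^{-1/2}d^{5/2}(\log N)|v|$ with $C$ large. We may assume that $\theta\leq1$. Also $\theta\geq|v|\geq N^{-1/2}$.

Given $w$, fix $a',x'$ such that $\E_{a,x}|T-1|^2\leq2\cF(w)$. Since $u$ has zero margins, $w^u=T(\cdot,\cdot,a',x')^u$. Therefore
\[
|w^u-1|\leq\sum_{a,x}|u(a,x)|\,|T(a,x,a',x')-1|\leq|v|\sqrt{2N\cF(w)}.
\]
If $|w^u-1|\geq\theta/2$, it follows that $\cE(w)\geq C^2d^5(\log N)^2/(8N)$. For $C$ large, Proposition \ref{prop:fourier} then gives
\begin{equation}\label{eq:tiny}
|\E w^{X_t}|\leq(N+1)^{-d^2-1}.
\end{equation}

On the unit circle, let
\[
\chi(z)=(z-1)\max\big\{0,\min\{1,2-2|z-1|/\theta\}\big\}=\sum_{j\in\mathbb Z}k_jz^j.
\]
This function equals $z-1$ when $|z-1|\leq\theta/2$. It is $O(1)$-Lipschitz, bounded by $\theta$, and supported on an arc of length $O(\theta)$. Parseval's identity gives $\sum_j(1+\theta^2j^2)|k_j|^2\lesssim\theta^3$, so $\sum_j|k_j|\lesssim\theta$ by Cauchy--Schwarz.

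Let $\mu$ be the mass function of $X_t$ on the group of all integer tables. The function
\[
\mu(\cdot-u)-\mu-\sum_jk_j\mu(\cdot-ju)
\]
has Fourier transform $(w^u-1-\chi(w^u))\E w^{X_t}$. By \eqref{eq:tiny} and Fourier inversion, the function is bounded by $2(N+1)^{-d^2-1}$. The support of $\mu(\cdot-u)-\mu$ has at most $2(N+1)^{d^2}$ points. Summing over it gives $\|\mu(\cdot-u)-\mu\|_{\ell_1}\leq\sum_j|k_j|+4/N\lesssim\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma=n^{-2/15}$, and put
\[
\DD_\sigma=d_{\TV}(S+\sigma Z,S_\pi+\sigma Z),\qquad\GG_\sigma=\|\cN(m,\Gamma+\sigma^2I)-\cN(0,(1+\sigma^2)I)\|_{\TV}.
\]
Convolution decreases total variation, so $\DD_\sigma\leq\DD(t)$ and $\GG_\sigma\leq\GG(t)$. We have $d^3/\sqrt N\leq n^{-5/12}$. Proposition \ref{prop:clt}, applied to the chain and to the dealing model, therefore gives
\begin{equation}\label{eq:smooth}
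|\DD_\sigma-\GG_\sigma|\lesssim n^{-1/60}.
\end{equation}

If $\gamma_{\min}\geq\sigma$, then $\GG(t)-\GG_\sigma\leq g(0,I+\sigma^2\Gamma^{-1})+g(0,(1+\sigma^2)I)\lesssim d\sigma$ by Lemma \ref{lem:gauss}(ii). If $\gamma_{\min}<\sigma$, then $1-\GG_\sigma\lesssim\sigma^{1/4}$ by Lemma \ref{lem:gauss}(i). In both cases \eqref{eq:smooth} gives $\DD(t)\geq\GG(t)-O(n^{-1/60})$, which proves the lower bound.

For the upper bound, fix a colour $a_0$ and an urn $x_0$. The tables $(\mathbf 1_a-\mathbf 1_{a_0})\otimes(\mathbf 1_x-\mathbf 1_{x_0})$, with $a\neq a_0$ and $x\neq x_0$, give a basis of $\mathbb L$. It spans $\HH$ and consists of at most $d^2$ vectors of norm at most $2d/\sqrt N$. Let $[v]\in\mathbb L$ be obtained by rounding down the coordinates of $v\in\HH$ in this basis. Then $\E|[\sigma Z]|\leq\sigma d+2d^3/\sqrt N\lesssim\sigma d$. The map $v\mapsto v_0+[v-v_0]$ sends $S+\sigma Z$ to $S+[\sigma Z]$, and likewise for $S_\pi$. Hence
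\[
\DD(t)\leq\DD_\sigma+d_{\TV}(S+[\sigma Z],S)+d_{\TV}(S_\pi+[\sigma Z],S_\pi).
\]
Suppose that $\cE\geq\kappa\cF$ with $\kappa\in(0,1]$, and recall that $\cE=\cF$ in the dealing model. Apply Lemma \ref{lem:shift} conditionally on $Z$. Since $d^{7/2}\sigma\leq n^{-1/60}$, we get from \eqref{eq:smooth} that
\begin{equation}\label{eq:upper}
\DD(t)\leq\GG(t)+O\big(\kappa^{-1/2}n^{-1/60}\log n\big).
\end{equation}

Under (b) or (d), Proposition \ref{prop:energy} provides a universal $\kappa$, and we are done. Under (a), Lemma \ref{lem:gauss}(iii) gives $|m|\leq1$, so $\gamma_{\max}\leq1+d/\sqrt N$ by \eqref{eq:expand}. The same lemma then gives $\|\Gamma-I\|_{\HS}^2\leq0.99+d^4/N$, and so (b) holds. Finally, assume (c). If $\gamma_{\min}\geq n^{-1/50}$, use \eqref{eq:upper} with $\kappa=n^{-1/50}$. Otherwise $\GG(t)\geq1-O(n^{-1/200})$ by Lemma \ref{lem:gauss}(i), and the upper bound follows from $\DD(t)\leq1$.
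\end{proof}

\section{Proofs of Theorems \ref{thm:window} and \ref{thm:examples}}

\subsection{The window and the profile}

\begin{proof}[Proof of Theorem \ref{thm:window}]
(i) Since $Q^t\to0$, Lemmas \ref{lem:recursion} and \ref{lem:gauss}(ii) show that $\GG(t)\to0$ as $t\to\infty$. By Theorem \ref{main}, for large $n$ the time $t=\tmix(1-\e)$ is finite and $\GG(t)\leq1-\e/2$. Lemma \ref{lem:gauss}(i) gives $\sum_ib_i\lesssim\e^{-4}$. As $\gamma_i\leq2+b_i$, the same lemma yields $|m_t|+\|\Gamma_t-I\|_{\HS}\lesssim\e^{-4}$. By \eqref{eq:recursion} and Lemma \ref{lem:gauss}(ii), for $j\geq1$,
\[
\GG(t+j\trel)\lesssim\e^{-4}\big(2^{-j}+n^{-5/12}\big).
\]
So $\GG(t+j\trel)\leq\e/2$ for some $j\lesssim\log(1/\e)$ and all large $n$. Case (a) of Theorem \ref{main} gives $\DD(t+j\trel)\leq\e$.

(ii) Choose integers $k$ with $d=o(k)$ and $k=o(\min\{\log n,t_*\})$. Suppose that $t/t_*$ has a positive finite limit, and let $\ell=\lfloor t/k\rfloor$. In a Schur basis, $Q^\ell$ is the sum of a diagonal matrix of norm $\rho^\ell$ and a strictly upper triangular matrix of norm at most $2$. In the expansion of its $k$th power, every product with at least $d$ strictly triangular factors vanishes. Thus
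\[
\rho^t\leq\|Q^t\|\leq\|Q^{\ell k}\|\leq3^k\rho^{\ell(k-d)},\qquad\text{and so}\qquad\|Q^t\|=n^{-t/(2t_*)+o(1)}.
\]
It follows that $|m_t|=n^{(1-t/t_*)/2+o(1)}$.

Put $t_1=\lceil t_*/2\rceil$. By \eqref{eq:half}, $\|\Gamma_t-I\|_{\HS}\leq n^{-1/8+o(1)}$ uniformly in $t\geq t_1$. For these $t$, case (b) of Theorem \ref{main} and Lemma \ref{lem:gauss}(ii) give the stated formula. Both $\DD(t)$ and $2\Phi(|m_t|/2)-1$ are nonincreasing and tend to $1$ at $t_1$, so the formula also holds for $t<t_1$. The estimate of $|m_t|$ now gives cutoff at $t_*$.
\end{proof}

\subsection{Three examples}
In the first two examples the urns are the strings $x\in\{-1,1\}^r$ and the rules are based on the de Bruijn shift. This shift was used in \cite{GP}, with $r$ fixed, to produce a $\log\log n$ correction through the mean. In our first example the mean plays no role, and the leading order is decided by the covariance.

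\begin{proof}[Proof of Theorem \ref{thm:examples}(i)]
Let $M$ be the transition matrix that deletes the first sign of a string and appends a uniform sign. Let $P=\beta M+(1-\beta)J$, where $\beta=\beta_r\in(0,1]$ is rational and $2/(1+4\log_2(1/\beta))\to\lambda$. Choose $n\geq d^{30}$ such that $nP$ has integer entries. Then $P^r=J$. For $t\geq r$ we have $m_t=0$, and \eqref{eq:expand} gives
\[
\langle(I-\Gamma_t)f,f\rangle=\sum_{s<t}\E U_s(f)^2,\qquad U_s(f)=\sum_a\nu_s(a)\nabla_sf(a).
\]
Write $\chi_A(x)=\prod_{l\in A}x_l$. The functions $f=\chi_A(a)\chi_B(x)$, with $A,B$ nonempty, form an orthonormal basis of $\HH$. Put $i=\min A$, $j=r+1-\max B$ and $u=t-s-1$. We have
\[
\E(\chi_A(\alpha)\mid\xi_s)=\beta^s\mathbf 1_{s<i}\,\chi_{A-s}(\xi_s),\qquad P^u\chi_B=\beta^u\mathbf 1_{u<j}\,\chi_{B+u}.
\]
Hence
\[
U_s(f)=\beta^{t-1}\mathbf 1_{s<i,\,u<j}\,\chi_{A-s}(\xi_s)\big(\chi_{B+u}(\xi_{s+1})-P\chi_{B+u}(\xi_s)\big).
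\]
Given $\xi_s$, the covariance of $\chi_{B+u}(\xi_{s+1})$ and $\chi_{B'+u}(\xi_{s+1})$ is either zero or a constant multiple of $\chi_{(B\triangle B')+u+1}(\xi_s)$. This character involves only coordinates beyond $t-s\geq r-s$, whereas $\chi_{A-s}$ involves only the first $r-s$ coordinates. So the variables $U_s(f)$ are orthogonal for distinct basis functions, and $I-\Gamma_t$ is diagonal in this basis.

For $B=B'$ the conditional variance is $1-\beta^2\mathbf 1_{u<j-1}$. Put $h=i+j-t$. The eigenvalue of $I-\Gamma_t$ at $f$ is therefore $0$ if $h\leq0$, and lies between $\beta^{2t-2}$ and $h\beta^{2t-2}$ if $h\geq1$. There are $2^{2r-i-j}$ pairs $(A,B)$ with given $i,j\in\{1,\ldots,r\}$. Thus $\Gamma_t=I$ for $t\geq2r$, while for $r\leq t<2r$,
\[
\tfrac12\,\beta^{4t-4}2^{2r-t}\leq\|\Gamma_t-I\|_{\HS}^2\leq6r\,\beta^{4t-4}2^{2r-t}.
\]
For every small fixed $\delta>0$, this norm tends to infinity at $t=\lfloor(\lambda-\delta)r\rfloor$ and to zero at $t=\lceil(\lambda+\delta)r\rceil$. Since $\Gamma_t\leq I$, we have $\sum_ib_i\geq\|\Gamma_t-I\|_{\HS}^2$. By Lemma \ref{lem:gauss}, $\GG(t)$ tends to $1$ and to $0$ respectively, and by Theorem \ref{main} so does $\DD(t)$.
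\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(ii)]
Let $n=r^32^{39r}$ and $\beta=r^{-1}2^{-10r}$, so that $Nr\beta^4=1$. Send $n(1\pm\beta)/2$ balls from the urn $(x_1,\ldots,x_r)$ to the urn $(x_2,\ldots,x_r,\pm x_1)$. In $r$ steps every sign is flipped independently with probability $(1-\beta)/2$, so $\|Q^r\|=\beta$. By \eqref{eq:half}, $\|\Gamma_t-I\|_{\HS}\leq6d^4\beta\to0$ for $t\geq2r$. For $0\leq u\leq r$,
\[
|m_{2r+u}|^2=N\big((1+\beta^4)^{r-u}(1+\beta^6)^u-1\big)=1-\frac ur+o(1).
\]
Hence $\DD(2r+u)=2\Phi\big(\frac12\sqrt{1-u/r}\big)-1+o(1)$, by case (b) of Theorem \ref{main} and Lemma \ref{lem:gauss}(ii). For $\e\leq\frac14$, the ratio $\tmix(\e)/r$ therefore tends to $3-4\Phi^{-1}(\frac{1+\e}2)^2$, which depends on $\e$.
\end{proof}

The last example is analogous to the complexes of Gundert and Wagner \cite{GW}, which expand over $\mathbb R$ but not over $\mathbb F_2$.

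\begin{proof}[Proof of Theorem \ref{thm:examples}(iii)]
The colours are the four points of $\mathbb F_2^2$. The urns are the twelve ordered pairs $(L,L')$ of parallel, possibly equal, affine lines. Each urn holds $n$ balls, where $6$ divides $n$. Give each urn $y$ a label $z(y)\in\mathbb F_2^2$, using every label three times. Initially $(L,L')$ holds $n/2$ balls of each colour in $L$. It sends $n/6$ balls to each of the six urns whose label lies in $L'$. Every pair $(a,z)$ lies in exactly three of the sets $L\times L'$, so $m_1=0$. The operator $\Gamma=\Gamma_1$ does not depend on $n$, and $\Gamma\leq I$ by \eqref{eq:expand}.

We check that $\Gamma$ is invertible. Suppose that $f\in\HH$ and $\langle\Gamma f,f\rangle=0$. By \eqref{eq:def}, for every urn $(\{a,a'\},L')$ the difference $f(a,y)-f(a',y)$ is constant on $\{y:z(y)\in L'\}$. In particular it depends on $y$ only through $z(y)$. Averaging over $a'$ shows that the same is true of $f(a,y)$. Viewing $f$ as a function of $(a,z)$, we have
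\[
f(a,z)-f(a+l,z)-f(a,z+l)+f(a+l,z+l)=0\qquad\text{for all }a,z,l\in\mathbb F_2^2.
\]
Any two nontrivial characters of $\mathbb F_2^2$ take the value $-1$ at a common point $l$. So the Fourier coefficient of $f$ at any pair of nontrivial characters vanishes, and $f=0$.

Now let $\omega(a,z)=a_1z_2+a_2z_1$ and $\Omega(X)=\sum_{a,y}\omega(a,z(y))X(a,y)\in\mathbb F_2$. The form $\omega$ is bilinear and $\omega(l,l)=0$. Hence on each set $L\times L'$ it is the sum of a function of $a$ and a function of $z$. The contribution to $\Omega(X_1)$ of the balls that start in a given urn is therefore deterministic, and $\Omega(X_1)$ equals a constant $\Omega_0$.

Let $A$ be the set on which the density of $\cN(0,\Gamma)$ is at least that of $\cN(0,I)$. It is convex with nonempty interior, so its boundary is null and $\PP(Z\in A)>0$. By Proposition \ref{prop:clt} with $\sigma=n^{-2/15}$, the laws of $S_1$ and $S_\pi$ converge weakly to $\cN(0,\Gamma)$ and $\cN(0,I)$.

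Let $X_\pi\sim\pi$ be the table corresponding to $S_\pi$. Adding the table $(\mathbf 1_{(1,0)}-\mathbf 1_{(0,0)})\otimes(\mathbf 1_y-\mathbf 1_{y'})$, where $z(y)=(0,1)$ and $z(y')=(0,0)$, changes the value of $\Omega$. It moves $S_\pi$ by $O(n^{-1/2})$ and, by Lemma \ref{lem:shift}, it changes $\pi$ by $o(1)$ in total variation. Therefore $\PP(S_\pi\in A,\ \Omega(X_\pi)=\Omega_0)\to\frac12\PP(Z\in A)$. Testing both laws on this event, we conclude that
\[
\liminf_{n\to\infty}\DD(1)\geq\PP(\Gamma^{1/2}Z\in A)-\tfrac12\PP(Z\in A)=\GG(1)+\tfrac12\PP(Z\in A).\qedhere
\]
\end{proof}

\begin{thebibliography}{GHH+23}

\bibitem[ABB+22]{ABB} J.~S. Alameda, C.~Bang, Z.~Brennan, D.~P. Herzog, J.~Kritschgau and E.~Sprangel. Cutoff in the Bernoulli--Laplace model with $O(n)$ swaps. arXiv:2203.08647, 2022.

\bibitem[Bol84]{Bol} E.~Bolthausen. An estimate of the remainder in a combinatorial central limit theorem. {\em Z. Wahrsch. Verw. Gebiete}, 66:379--386, 1984.

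\bibitem[CM08]{CM} S.~Chatterjee and E.~Meckes. Multivariate normal approximation using exchangeable pairs. {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 4:257--283, 2008.

\bibitem[DS87]{DS} P.~Diaconis and M.~Shahshahani. Time to reach stationarity in the Bernoulli--Laplace diffusion model. {\em SIAM J. Math. Anal.}, 18:208--218, 1987.

\bibitem[EN20]{EN} A.~Eskenazis and E.~Nestoridi. Cutoff for the Bernoulli--Laplace urn model with $o(n)$ swaps. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:2621--2639, 2020.

\bibitem[GHH+23]{Gri} T.~Griffin, B.~Hall, J.~Hebner, D.~Herzog, D.~Selyuzhitsky, K.~Wong and J.~Wright. Cutoff in the Bernoulli--Laplace model with unequal colors and urn sizes. arXiv:2308.08676, 2023.

\bibitem[GHS25]{GHS} R.~Goenka, J.~Hermon and D.~Schmid. Cutoff for generalised Bernoulli--Laplace urn models. arXiv:2511.10630, 2025.

\bibitem[GP26]{GP} R.~Goenka and K.-I. Prodromidis. Cutoff profile for the balanced generalized Bernoulli--Laplace model. arXiv:2610.28550, 2026.

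\bibitem[GW16]{GW} A.~Gundert and U.~Wagner. On eigenvalues of random complexes. {\em Israel J. Math.}, 216:545--582, 2016.

\bibitem[Hoe51]{Hoe} W.~Hoeffding. A combinatorial central limit theorem. {\em Ann. Math. Statist.}, 22:558--566, 1951.

\bibitem[NW19]{NW} E.~Nestoridi and G.~White. Shuffling large decks of cards and the Bernoulli--Laplace urn model. {\em J. Theoret. Probab.}, 32:417--446, 2019.

\bibitem[OS24]{OS} S.~Olesker-Taylor and D.~Schmid. Limit profile for the Bernoulli--Laplace urn. arXiv preprint, 2024.

\bibitem[Roo22]{Roo} B.~Roos. On the accuracy in a combinatorial central limit theorem: the characteristic function method. {\em Teor. Veroyatn. Primen.}, 67:150--175, 2022.

\bibitem[Sca97]{Sca} F.~Scarabotti. Time to reach stationarity in the Bernoulli--Laplace diffusion model with many urns. {\em Adv. in Appl. Math.}, 18:351--371, 1997.

\bibitem[She26]{She} J.~Shen. The cutoff profile for random transpositions on repeated cards in the full range of parameters. arXiv:2604.23890, 2026.

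\bibitem[VM82]{VM} V.~A. Vatutin and V.~G. Mikhailov. Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. {\em Theory Probab. Appl.}, 27:734--743, 1982.

\end{thebibliography}

\end{document}
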